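\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}

\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@subsection
\makeatother

\newcommand{\kk}{\mathbf k}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\uu}{\mathfrak u}
\newcommand{\wS}{\widetilde S}
\newcommand{\wC}{\widetilde C}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Spec}{Spec}

\title[Conormal Varieties with a Dense Orbit]{Conormal Varieties of Schubert Varieties with a Dense Orbit and their Singularities}
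\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The conormal variety of a Schubert divisor in a partial flag variety of $GL_n$ has a dense orbit, and is normal, Cohen-Macaulay, and Frobenius split.
We show that a dense orbit guarantees none of these properties.
For every non-empty projective scheme $Y$, we construct a Schubert variety $X$ whose stabilizer has a dense orbit in the conormal variety $N^*X$, such that an open subset of $N^*X$ retracts onto a variety having a resolution with fibre $Y$.
Conormal varieties with a dense orbit can have arbitrarily many branches at a point, can fail to be Cohen-Macaulay or Frobenius split, and can have non-rational singularities even after normalization.
The same holds for orbit closures of rigid modules over preprojective algebras of type $A$.
\end{abstract}

\maketitle

\section{Introduction}
We work over an algebraically closed field $\kk$ of any characteristic.
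Consider a quiver of type $A$ and its preprojective algebra $\Pi$.
Lusztig (cf.\ \cite{lu}) showed that the irreducible components of a variety of $\Pi$-modules are the conormal varieties of the orbit closures of the quiver.
By Geiss, Leclerc and Schr\"oer (cf.\ \cite{gls}), a component has a dense orbit exactly when it is the orbit closure of a \emph{rigid} module, that is, a module $T$ with $\Ext^1_\Pi(T,T)=0$.
These components are central to the theory of cluster algebras, and to the representation theory of $p$-adic general linear groups (cf.\ \cite{gls,lm,lsh}).

A pair of flags is a representation of such a quiver.
So there is a parallel notion for a Schubert variety $X$ in a partial flag variety $G/P$ of $G=GL_n(\kk)$.
We call the conormal variety $N^*X\subset T^*G/P$ \emph{rigid} if the stabilizer of $X$ in $G$, which is a parabolic subgroup, has a dense orbit in it.

Schubert varieties are normal, Cohen-Macaulay, and Frobenius split, and one would like to know which conormal varieties inherit these properties.
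Lakshmibai and Singh \cite{ls} proved all three when $X$ is a divisor, by compactifying $N^*X$ to an affine Schubert variety.
Perrin and Smirnov \cite{ps} proved that the components of the Springer fibre of a matrix of square zero are normal and Cohen-Macaulay, with rational singularities.
Recently, Bogdanova and Lee \cite{bl} proved normality for a further class of conormal varieties.
The varieties of \cite{ls} are rigid, and those of \cite{ps} have a dense orbit under the centralizer.
Since a Schubert variety is itself an orbit closure, the rigid conormal varieties are the natural candidates for a general theorem.

In this paper, we show that there is no such theorem.
Let $S$ be the variety of $m$-tuples of subspaces of a vector space, of given dimensions, which all meet some common $u$-dimensional subspace non-trivially.
We call $S$ a \emph{transversal variety}.
Our main result (Theorem~\ref{main}) is that every local ring of every transversal variety is a retract of a local ring of a rigid conormal variety, and that every non-empty projective scheme is a fibre of a resolution of a transversal variety.
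We deduce that a rigid conormal variety can
\begin{enumerate}
\item have arbitrarily many branches at a point, and be neither normal nor Cohen-Macaulay there (Corollary~\ref{branches});
\item fail to be Frobenius split, even locally, in every positive characteristic (Corollary~\ref{split});
\item have, in characteristic zero, a normalization whose singularities are not rational (Corollary~\ref{rational}).
\end{enumerate}
All three also happen for orbit closures of rigid $\Pi$-modules (Corollary~\ref{preproj}).
In the simplest instance, two branches come from the two lines that meet four general lines in $\PP^3$.
The dense orbit in our examples is an orbit of a parabolic subgroup.
We do not decide whether a dense orbit of a Borel subgroup forces normality.

As in \cite{ls}, the link between conormal varieties and other varieties is provided by lattices.
We use them to embed a cone over $S$ in a conormal variety.
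The $m$ points in which a transversal meets the given subspaces have projective moduli, so $GL(V)$ has no dense orbit in this cone.
The main point is that the larger group $GL(V[[t]])$ removes these moduli (Theorem~\ref{dense}).

Several ingredients come from elsewhere.
The coordinates of Proposition~\ref{chart} are those of Mirkovi\'c and Vybornov \cite{mv}.
Proposition~\ref{universal} adapts Reineke's proof \cite{re} that every projective variety is a quiver Grassmannian; statements of this kind are known as Murphy's law (cf.\ \cite{va}).
The mechanism of Corollary~\ref{branches} is suggested by Zwara's non-normal orbit closure for the Kronecker quiver \cite{zw}.
The linear forms $z_i$ of \S\ref{forms} generalize the momentum twistors of Hodges \cite{ho}.

The plan is the following.
In \S2, we describe an open part of the union of the conormal varieties in terms of lattices.
In \S3, we study transversal varieties.
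In \S4, we construct the cone over $S$ and find the dense orbit.
In \S5, we prove the main theorem and draw its consequences.

\section{Conormal Varieties and Lattices}
In this section, we give a recipe for producing conormal varieties from subvarieties of the cotangent bundle of a product of Grassmannians.
Subvarieties carry the reduced structure, while fibres of morphisms are scheme-theoretic.

\subsection{The Conormal Variety}
\label{conormal}
Let $M$ be an $n$-dimensional vector space and $G=GL(M)$.
The points of $G/P$ are flags $F=(M=F_0\supset F_1\supset\cdots\supset F_r=0)$ of fixed dimensions, and the trace form gives
$$T^*G/P=\{(F,x)\in G/P\times\End M\mid xF_{i-1}\subset F_i\text{ for all }i\}.$$
The conormal variety $N^*X$ of $X\subset G/P$ is the closure of the conormal bundle of the smooth locus of $X$.

Let $Q$ be a parabolic subgroup, with Lie algebra $\mathfrak q$ and nilradical $\uu$.
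It has finitely many orbits in $G/P$, and their closures are Schubert varieties.
The tangent space to an orbit is the image of $\mathfrak q$, and $\uu$ is the annihilator of $\mathfrak q$.
Hence
$$Z_Q=\{(F,x)\in T^*G/P\mid x\in\uu\}$$
is the union of the conormal bundles of the orbits.
Its irreducible components are the varieties $N^*X$ with $X$ a $Q$-stable Schubert variety, and each has dimension $\dim G/P$.

\subsection{Chains of Lattices}
\label{lattices}
Fix a vector space $V$ of dimension $d$, and integers $m\geq2$ and $0<a<d$.
Set $L_0=V[[t]]$ and $M=L_0/t^mL_0$, so that $n=md$.
Let $Q$ be the stabilizer of the flag $(t^iM)_i$.
Let $G/P$ be the variety of flags in $M$ whose $2m$ successive quotients have dimensions $d-a,a,\ldots,d-a,a$.
Then
\begin{align}\label{dimension}
\dim\uu=\binom m2d^2,\qquad \dim G/P=\binom m2d^2+ma(d-a).
\end{align}
Let $\BB$ be the variety of flags $F$ with $(F,t)\in T^*G/P$.
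Taking preimages in $L_0$, we view its points as chains of $\kk[[t]]$-lattices
$$L_0\supset L_1'\supset L_1\supset\cdots\supset L_m'\supset L_m=t^mL_0$$
whose successive quotients are killed by $t$, with $\dim L_{j-1}/L_j'=d-a$ and $\dim L_j'/L_j=a$.
The group $GL(L_0)$ of $\kk[[t]]$-linear automorphisms acts on $M$ by elements of $Q$ that commute with $t$, and so it acts on $\BB$.

Let $\uu^\circ\subset\uu$ be the set of $x$ inducing isomorphisms $t^{i-1}M/t^iM\to t^iM/t^{i+1}M$ for $1\leq i<m$.
It is an affine open subset containing $t$.

\begin{lemma}
\label{recipe}
Let $K\subset\BB$ be an irreducible closed subvariety of dimension $ma(d-a)$.
Then $\uu^\circ\times K$ is isomorphic to an open subset of $N^*X$ for some $Q$-stable Schubert variety $X\subset G/P$.
If a dense subset of $K$ lies in a single $GL(L_0)$-orbit, then $N^*X$ is rigid.
\end{lemma}
\begin{proof}
For $x\in\uu^\circ$, define $g_x\in\End M$ by $g_x(t^iv)=x^iv$ for $v\in V$ and $0\leq i<m$.
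Then $g_x\in Q$ and $g_xtg_x^{-1}=x$.
Therefore $(x,F)\mapsto(g_xF,x)$ is an isomorphism of $\uu^\circ\times\BB$ onto the open subset of $Z_Q$ lying over $\uu^\circ$.
By \eqref{dimension}, the closed irreducible subset $\uu^\circ\times K$ has dimension $\dim G/P$.
So it is the intersection of this open subset with a component $N^*X$ of $Z_Q$.
Finally, $(g_xF,x)=g_x\cdot(F,t)$.
Under the last hypothesis, a dense subset of $N^*X$ thus lies in a single $Q$-orbit.
\end{proof}

\subsection{An Open Subset of $\BB$}
Let $\GG=\Gr(a,V)^m$.
A point of $T^*\GG$ is a tuple $(A_j,\xi_j)_{1\leq j\leq m}$, with $\xi_j\in\End V$ and $\im\xi_j\subset A_j\subset\ker\xi_j$.
For such a point, set $p_0=1$ and $p_j=(t-\xi_1)\cdots(t-\xi_j)$.
Let $D\subset T^*\GG$ be the closed subvariety given by $p_m=t^m$.

\begin{prop}
\label{chart}
The formulas $L_j=p_jL_0$ and $L_j'=p_{j-1}(A_j+tL_0)$ identify $D$ with an open subset of $\BB$.
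\end{prop}
\begin{proof}
Write $V_{<j}=V\oplus tV\oplus\cdots\oplus t^{j-1}V$.
Let $\BB^\circ$ be the open set of chains satisfying $L_0=L_j\oplus V_{<j}$ for all $j$.
Given such a chain, there is a unique monic $p_j\in(\End V)[t]$ of degree $j$ with $p_jV\subset L_j$, and it depends algebraically on the chain.
Division with remainder gives $V[t]=p_jV[t]\oplus V_{<j}$.
Hence $L_j\cap V[t]=p_jV[t]$, and $L_j=p_jL_0$ because $L_j\supset t^mL_0$.
The inclusion $L_j\subset L_{j-1}$ now gives $p_j=p_{j-1}(t-\xi_j)$ for a unique $\xi_j$, and $p_m=t^m$.
Conversely, if $(t-\xi_1)\cdots(t-\xi_m)=t^m$, then $p_jL_0$ contains $t^mL_0$ and is complementary to $V_{<j}$.

It remains to describe $L_j'$.
The map $v\mapsto p_{j-1}v$ identifies $V$ with $L_{j-1}/L_j$, in such a way that $t$ acts by $\xi_j$.
So $L_j'$ corresponds to an $a$-dimensional subspace $A_j$ of $V$.
The conditions $tL_{j-1}\subset L_j'$ and $tL_j'\subset L_j$ become $\im\xi_j\subset A_j\subset\ker\xi_j$, and $L_j'=p_{j-1}(A_j+tL_0)$.
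Thus $\BB^\circ\cong D$.
\end{proof}

\section{Transversal Varieties}
In this section, we show that transversal varieties are highly singular, and that the singularities persist when the subspaces and the ambient space are enlarged.

\subsection{The Variety $S$}
Let $V$ be a vector space, let $2\leq u\leq\dim V$, and let $1\leq a_1,\ldots,a_m\leq\dim V$.
Consider
$$\wS=\{(U,(E_j),(A_j))\mid \dim U=u,\ \dim E_j=1,\ \dim A_j=a_j,\ E_j\subset U\cap A_j\},$$
where all the entries are subspaces of $V$.
This is a tower of Grassmann bundles, hence a smooth irreducible projective variety.
The \emph{transversal variety} $S$ is its image in $\prod_j\Gr(a_j,V)$, and we write $\pi:\wS\to S$ for the projection.

Let $R$ be a local $\kk$-algebra.
An $R$-point of the fibre $\pi^{-1}(A)$ consists of a direct summand $U\subset V\otimes R$ of rank $u$ and submodules $E_j=Re_j$, where $e_j\in U\cap(A_j\otimes R)$ is \emph{unimodular}, that is, non-zero modulo the maximal ideal.

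We say that $A=(A_j)$ is \emph{framed} if $m>u$ and any $u$ of $A_1,\ldots,A_{u+1}$ have a direct sum.
In that case, any $u$ of $e_1,\ldots,e_{u+1}$ form a basis of $U$.

\begin{prop}
\label{universal}
Let $u\geq2$, and let $Y\subset\PP^{u-1}$ be a non-empty closed subscheme.
There is a transversal variety with $m=u+2$, and a framed point $A$ on it, such that $\pi^{-1}(A)\cong Y$.
The subspaces $U$ attached to two distinct closed points of this fibre meet in zero.
\end{prop}
\begin{proof}
Let $\PP^{u-1}$ be the space of lines in $U_0$.
Define $Y$ by forms $f_\alpha$ of a common degree $r\geq1$, and choose linear forms $b_\alpha$ on $U_0^{\otimes r}$ with $b_\alpha(v^{\otimes r})=f_\alpha(v)$.
Let $T\subset U_0^{\otimes r}$ be the space of symmetric tensors killed by all the $b_\alpha$, and set $V=T\otimes U_0$.
Choose a basis $v_1,\ldots,v_u$ of $U_0$, and let $v_{u+1}$ be its sum.
Put $A_j=T\otimes v_j$ for $j\leq u+1$.
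Let $A_{u+2}$ be the kernel of
$$T\otimes U_0\to\textstyle\bigwedge^2U_0\otimes U_0^{\otimes(r-1)},\qquad x\otimes v\mapsto v\wedge x,$$
the wedge being taken with the first tensor factor of $x$.
These subspaces are non-zero since $Y$ is non-empty, and $A$ is framed.

Consider an $R$-point of the fibre, and write $e_j=x_j\otimes v_j$ for $j\leq u+1$.
Since $e_1,\ldots,e_u$ is a basis of $U$ and $e_{u+1}\in U$, the vector $x=x_{u+1}$ is a multiple of every $x_j$.
The multipliers are units because $x$ is unimodular.
Hence $U=x\otimes(U_0\otimes R)$, and $e_{u+2}=x\otimes v$ with $v$ unimodular and $v\wedge x=0$.
Complete $v$ to a basis of $U_0\otimes R$.
The last equation says that only basis tensors with first factor $v$ occur in $x$.
As $x$ is symmetric and unimodular, it is a unit multiple of $v^{\otimes r}$.
Finally, $v^{\otimes r}\in T\otimes R$ if and only if $f_\alpha(v)=0$ for all $\alpha$.

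So the morphism $Y\to\pi^{-1}(A)$ given by $U=v^{\otimes r}\otimes U_0$, $e_j=v^{\otimes r}\otimes v_j$ for $j\leq u+1$, and $e_{u+2}=v^{\otimes r}\otimes v$ is bijective on $R$-points for every local $R$.
It is therefore an isomorphism.
The last assertion is clear from the formula for $U$.
\end{proof}

\begin{prop}
\label{chow}
Suppose $\operatorname{char}\kk=p>0$.
The transversal variety $S\subset\Gr(4,\kk^6)^9$ with $u=2$ has a local ring which is not Frobenius split.
\end{prop}
\begin{proof}
For $A\in\Gr(4,\kk^6)$, let $\Delta_A\subset\Gr(2,\kk^6)$ be the divisor of planes meeting $A$ non-trivially.
Let $\overline S\subset\Gr(2,\kk^6)\times\Gr(4,\kk^6)^9$ be defined by the nine conditions $U\in\Delta_{A_j}$.
It is a fibre bundle over $\Gr(2,\kk^6)$ whose fibre is a product of Schubert divisors.
So it is an integral complete intersection of class $\prod_j(h+h_j)$, where $h$ and $h_j$ are the Pl\"ucker classes.

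We claim that $\overline S\to S$ is birational.
Fix a plane $U$, and consider the irreducible family of all $A$ with $A\cap U\neq0$.
Given $U'\neq U$, a general member satisfies $U'\notin\Delta_A$; for example, take a complement of $U'$ containing a vector of $U$.
Given $0\neq\theta\in\Hom(U,\kk^6/U)$, a general $\Delta_A$ is not tangent to $\theta$ at $U$.
Indeed, when $A\cap U=\kk e$, tangency means $\theta(e)\in(A+U)/U$.
Now $\dim\Gr(2,\kk^6)=8$.
So eight successively chosen general members cut out a finite scheme which is reduced at $U$, and a ninth removes the other points.
Thus one fibre of the proper morphism $\overline S\to S$ is a single reduced point, which proves the claim.

Since $h^8=14$, it follows that $S$ is a divisor of class $14\sum_jh_j$.
Its equation $f$, viewed as a polynomial in the entries of nine $6\times4$ matrices, has degree $14\cdot9\cdot4=504$.
As $S$ is $GL_6$-stable, $f$ transforms by the character $\det^{84}$.
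Consider the chart in which $A_j$ is the graph of $\gamma_j:\kk^4\to\kk^2$.
The element $\operatorname{diag}(1,1,1,1,s,s)$ multiplies every $\gamma_j$ by $s$.
So in this chart $f$ is homogeneous of degree $168$ in $72$ variables.
Every monomial of $f^{p-1}$ is then divisible by the $p$-th power of a variable.
By Fedder's criterion \cite{fe}, a hypersurface is Frobenius split at the origin only if some monomial of $f^{p-1}$ has all its exponents less than $p$.
\end{proof}

\subsection{Enlargements}
\label{enlarge}
Let $S_0$ be a transversal variety with ambient space $V_0$ and dimensions $u,a_1,\ldots,a_m$.
Choose vector spaces $A_1',\ldots,A_m',V'$, and set
$$V=V_0\oplus A_1'\oplus\cdots\oplus A_m'\oplus V'.$$
Let $S$ be the transversal variety with ambient space $V$ and dimensions $u$ and $a_j+\dim A_j'$.
We call $S$ an \emph{enlargement} of $S_0$, and define $\iota:S_0\to S$ by $\iota(A)_j=A_j\oplus A_j'$.

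A $\kk$-algebra $R$ is a \emph{retract} of $R'$ if there are homomorphisms $R\to R'\to R$ whose composite is the identity.
We use the same word for varieties.

\begin{lemma}
\label{padding}
Let $A\in S_0$.
\begin{enumerate}
\item If $A$ is framed, the fibres over $A$ and over $\iota(A)$ are the same scheme of tuples $(U,(E_j))$.
\item In any case, $\OO_{S_0,A}$ is a retract of $\OO_{S,\iota(A)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The point $\iota(A)$ is framed too.
Consider an $R$-point of its fibre.
For each $j$, the module $U$ has a basis consisting of vectors $e_i$ with $i\neq j$.
So the projection of $U$ to $A_j'\otimes R$ is zero, and so is its projection to $V'\otimes R$.
Hence $U\subset V_0\otimes R$ and $e_j\in A_j\otimes R$.

(2) Choose a projection of $V_0$ onto $A_j$.
Extend it to a projection of $V$ onto $A_j\oplus A_j'$ by the identity on $A_j'$ and zero on the remaining summands.
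For $B$ near $\iota(A)$, this projection is an isomorphism on $B_j$; let $\sigma_j:A_j\oplus A_j'\to B_j$ be its inverse.
Let $g_B\in\End V$ be the identity on $V_0\oplus V'$ and $\sigma_j$ on $A_j'$.
For $B$ near $\iota(A)$ it is invertible, and we let $q_B:V\to V_0$ be $g_B^{-1}$ followed by the projection to $V_0$.
Then $q_B$ kills $\sigma_j(A_j')$ and, near $\iota(A)$, is injective on $\sigma_j(A_j)$.
So $\rho(B)=(q_B(B_j))_j$ defines a morphism from a neighbourhood of $\iota(A)$ in $S$ to $\prod_j\Gr(a_j,V_0)$.
We have $g_B=1$ on the image of $\iota$, so $\rho\iota$ is the identity near $A$.

It remains to see that $\rho$ takes values in $S_0$.
Suppose that $(U,(E_j),B)\in\wS$ satisfies $q_B(E_j)\neq0$ for all $j$.
Then any $u$-dimensional subspace of $V_0$ containing $q_B(U)$ meets every $q_B(B_j)$, so $\rho(B)\in S_0$.
The condition is open, and it holds at some point over $\iota(A)$.
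Since $\wS$ is irreducible and $S_0$ is closed, we are done.
\end{proof}

\subsection{Admissible Transversal Varieties}
\label{admissible}
Call $S$ \emph{admissible} if all the $a_j$ are equal to one number $a$ and, with $d=\dim V$,
$$m\geq u+2,\qquad a\geq m-u,\qquad d>ma.$$
Every transversal variety with $m\geq u+2$ has an admissible enlargement.

If $S$ is admissible, then $\pi$ is a resolution of singularities.
Indeed, $d\geq u+m(a-1)$, so $S$ is an enlargement of the variety of $m$-tuples of lines in $\kk^u$.
Lemma~\ref{padding}, applied to lines in general position, shows that one fibre of $\pi$ is a single reduced point.
So $\pi$ is birational.

\section{The Dense Orbit}
Let $S\subset\GG=\Gr(a,V)^m$ be admissible, and use the notation of \S2 for these $V$, $m$ and $a$.
In this section, we construct a cone $C\subset D$ over $S$, and show that its closure in $\BB$ satisfies both hypotheses of Lemma~\ref{recipe}.

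\subsection{The Cone $C$}
Consider a point $(U,(E_j),(A_j))$ of $\wS$, together with endomorphisms $\xi_j$ of $V$ satisfying
\begin{align}\label{linear}
\im\xi_j\subset E_j,\qquad \xi_j(U+A_j)=0,\qquad \xi_1+\cdots+\xi_m=0.
\end{align}
Let $\wC^\circ$ be the variety of such data for which any $u$ of the lines $E_j$ span $U$ and all the $\xi_j$ are non-zero.
Let $\wC$ be its closure in $\wS\times_\GG T^*\GG$, and let $C$ be the image of $\wC$ in $T^*\GG$.
The map $\wC\to C$ is proper, and \eqref{linear} holds on all of $\wC$.

\begin{lemma}
\label{cone}
The varieties $\wC$ and $C$ are irreducible of dimension $ma(d-a)$, and $C\subset D$.
Further, $\wC$ contains $\wS\times\{0\}$, so that the zero section makes $S$ a retract of $C$.
There is a dense open set $S^\circ\subset S$ over which $\pi$ is an isomorphism and $C$ is a vector bundle of rank at least $2$.
\end{lemma}
\begin{proof}
We build a point of $\wC^\circ$ in three steps.
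The pair $(U,(E_j))$ varies in an irreducible variety of dimension $u(d-u)+m(u-1)$.
Next, $(\xi_j)$ varies in an open subset of the kernel of the surjection
$$\textstyle\bigoplus_j\Hom(V/U,E_j)\to\Hom(V/U,U),$$
and this kernel has dimension $(m-u)(d-u)$.
The open subset is non-empty, because generators $e_j$ of the $E_j$ satisfy a relation $\sum c_je_j=0$ with all $c_j\neq0$.
Last, $A_j$ lies between the line $E_j$ and the hyperplane $\ker\xi_j$, so it varies in a Grassmannian of dimension $(a-1)(d-a-1)$.
Thus $\wC^\circ$ is irreducible, of dimension
$$m(d-1)+m(a-1)(d-a-1)=ma(d-a).$$
It maps injectively to $C$, since $E_j=\im\xi_j$ and $U=\sum E_j$.

By \eqref{linear}, $\xi_i\xi_j=0$ for all $i,j$.
Writing $\eta_0=0$ and $\eta_j=\xi_1+\cdots+\xi_j$, we get
\begin{align}\label{pj}
p_j=t^j(1-t^{-1}\eta_j).
\end{align}
As $\eta_m=0$, this shows $C\subset D$.

Take a point of $\wS$ at which any $u$ of the $E_j$ span $U$.
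Since $d>ma$, there is a non-zero linear form $\varphi$ vanishing on $\sum A_j$, and hence on $U$.
Each relation $\sum c_je_j=0$ gives a solution $\xi_j(v)=c_j\varphi(v)e_j$ of \eqref{linear}.
The relations form a space of dimension $m-u\geq2$, and a general one gives a point of $\wC^\circ$.
Passing to the closure, we get $\wS\times\{0\}\subset\wC$.
Finally, choose $S^\circ$ so small that $\pi$ is an isomorphism over it, any $u$ of the $E_j$ span $U$, and the linear system \eqref{linear} has constant rank.
Its solutions form a vector bundle over $S^\circ$ in which $\wC^\circ$ is dense, and this bundle is the part of $C$ over $S^\circ$.
\end{proof}

\subsection{An Auxiliary Lattice}
\label{auxiliary}
Fix a point of $\wC^\circ$, and let $(L_j,L_j')$ be its chain of lattices.
Since $\eta_0=\eta_m=0$, we may read the indices of $\eta_j$, $\xi_j$ and $E_j$ modulo $m$.
Using \eqref{pj}, we rescale the chain to
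\begin{align*}
\Lambda_j&=t^{-j}L_j=(1-t^{-1}\eta_j)L_0,\\
\Lambda_j'&=t^{1-j}L_j'=(1-t^{-1}\eta_{j-1})(A_j+tL_0).
\end{align*}
In particular, $\Lambda_0=\Lambda_m=L_0$.
Set $\Lambda=t^{-1}U+L_0$.
As $\im\eta_j\subset U\subset\ker\eta_j$, we have $t\Lambda\subset\Lambda_j\subset\Lambda$.
We identify $W=\Lambda/t\Lambda$ with $U\oplus V/U$ by $t^{-1}y+v\mapsto(y,\bar v)$.
The images of $\Lambda_j$ and $\Lambda_j'$ in $W$ are
$$H_j=\{(-\eta_jv,\bar v)\mid v\in V\},\qquad B_j=\{(-\eta_{j-1}v,\bar v)\mid v\in A_j\}.$$
The intersection $H_{j-1}\cap H_j\cong\ker\xi_j/U$ is a hyperplane in $H_j$, and it contains $B_j$.

The lattice $\Lambda_j'$ contains $t\Lambda_{j-1}$ with codimension $a$, and it also contains $t\Lambda_j$.
Therefore
\begin{align}\label{quotient}
\dim\Lambda_j'/(t\Lambda_{j-1}+t\Lambda_j)=a-1,
\end{align}
and this quotient maps onto $B_j$.

\subsection{The Linear Forms $z_i$}
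\label{forms}
Define subsets of $\mathbb Z/m$ by
$$I_j=\{j-u+1,\ldots,j\},\qquad J_j=(\mathbb Z/m)\setminus(I_{j-1}\cup I_j).$$
Then $1\leq\#J_j=m-u-1\leq a-1$, and the sets $J_j$ cover $\mathbb Z/m$.

Let $\epsilon_i$ be a non-zero linear form on $U$ vanishing on $E_{i+1},\ldots,E_{i+u-1}$.
It is unique up to a scalar, and does not vanish on $E_{i+u}$.
The forms $\epsilon_i$, $i\in I_j$, are a basis of $U^*$, because their values on $e_{j+1},\ldots,e_{j+u}$ form an invertible triangular matrix.
By \eqref{linear},
$$\psi_i:=\epsilon_i\eta_i=\epsilon_i\eta_{i+1}=\cdots=\epsilon_i\eta_{i+u-1}\ \in(V/U)^*.$$
In other words, $\epsilon_i\eta_j=\psi_i$ for $i\in I_j$.
Define $z=(z_i):W\to\kk^{\mathbb Z/m}$ by $z_i(y,\bar v)=\epsilon_i(y)+\psi_i(v)$.
For $i\in I_j$ we have $z_i(y,\bar v)=\epsilon_i(y+\eta_jv)$, so
\begin{align}\label{windows}
H_j=\{w\in W\mid z_i(w)=0\text{ for }i\in I_j\},\qquad H_{j-1}\cap H_j=z^{-1}(\kk^{J_j}).
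\end{align}

We call a point of $\wC^\circ$ \emph{free} if $\dim\sum_jB_j=m(a-1)$ and $z(B_j)=\kk^{J_j}$ for all $j$.
These conditions say that certain ranks are as large as possible, so they are open.
For each $j$, fix once and for all a list $w_{j,1},\ldots,w_{j,a-1}$ consisting of the standard basis of $\kk^{J_j}$ followed by zeros.

\begin{lemma}
\label{free}
Free points exist, and hence are dense in $\wC^\circ$.
\end{lemma}
\begin{proof}
Choose $U$ and lines $E_j$, any $u$ of which span $U$.
Set $\psi_i=0$ for $i\in I_0$, and choose the other $m-u$ forms $\psi_i\in(V/U)^*$ linearly independent.
Define $\eta_j:V/U\to U$ by $\epsilon_i\eta_j=\psi_i$ for $i\in I_j$, and put $\xi_j=\eta_j-\eta_{j-1}$.
Then $\eta_0=\eta_m=0$.
The image of $\xi_j$ is killed by the $u-1$ forms $\epsilon_i$ with $i\in I_{j-1}\cap I_j$, whose common kernel is $E_j$.
By our choice of the $\psi_i$, the map $z$ is surjective.
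So $H_{j-1}\neq H_j$ by \eqref{windows}, and $\xi_j\neq0$.

It remains to choose the $A_j$.
Every $(a-1)$-dimensional subspace of $H_{j-1}\cap H_j\cong\ker\xi_j/U$ occurs as $B_j$: lift a basis to $\ker\xi_j$, and let $A_j$ be spanned by the lifts and $E_j$.
Write $W=\kk^{\mathbb Z/m}\oplus\ker z$ using a section of $z$.
Since $\dim\ker z=d-m\geq m(a-1)$, there are linearly independent vectors $\kappa_{j,s}\in\ker z$, for $1\leq j\leq m$ and $1\leq s<a$.
Taking $B_j$ to be the span of the vectors $w_{j,s}+\kappa_{j,s}$ gives a free point.
\end{proof}

\begin{theorem}
\label{dense}
The chains of lattices attached to the free points lie in a single $GL(L_0)$-orbit.
\end{theorem}
\begin{proof}
Consider a free point.
Each $B_j$ has dimension $a-1$ and maps onto $\kk^{J_j}$.
So it has a basis which $z$ carries to $w_{j,1},\ldots,w_{j,a-1}$.
Lift this basis to elements $b_{j,s}\in\Lambda_j'$.
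The sum of the $B_j$ is direct and maps onto $\kk^{\mathbb Z/m}$.
We can therefore complete the images of the $b_{j,s}$ to a basis of $W$ by vectors of $\ker z$, which we lift to elements $c_l\in\Lambda$.
By Nakayama's lemma, the $b_{j,s}$ and the $c_l$ form a $\kk[[t]]$-basis of $\Lambda$.

In this basis, the matrix of $z$ is the same for all free points.
By \eqref{windows}, so is the description of $\Lambda_j$, the preimage of $H_j$ in $\Lambda$.
By \eqref{quotient}, the map $\Lambda_j'/(t\Lambda_{j-1}+t\Lambda_j)\to B_j$ is an isomorphism, which gives
$$\Lambda_j'=t\Lambda_{j-1}+t\Lambda_j+\sum_s\kk\,b_{j,s}.$$
So the description of $\Lambda_j'$ is also the same for all free points.

Given two free points, let $g\in GL(V((t)))$ carry the basis chosen for the first to the basis chosen for the second.
It carries each $\Lambda_j$ and $\Lambda_j'$ to its counterpart, and hence one chain to the other.
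Since $\Lambda_0=L_0$ for both points, $g\in GL(L_0)$.
\end{proof}

\section{Singularities of Rigid Conormal Varieties}
In this section, we transfer the singularities found in \S3 to rigid conormal varieties.

\begin{theorem}
\label{main}
Let $S$ be an admissible transversal variety.
There is a Schubert variety $X$ in a partial flag variety of $GL_{md}(\kk)$ such that $N^*X$ is rigid and has an open subset $\Omega\cong\uu^\circ\times C$, of which $S$ is a retract.
Consequently:
\begin{enumerate}
\item Every local ring of every transversal variety is a retract of a local ring of a rigid conormal variety.
\item For every non-empty projective scheme $Y$, some rigid conormal variety has an open subset that retracts onto a variety having a resolution of singularities with fibre $Y$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{chart} and Lemma~\ref{cone}, $C$ is an open subset of its closure $K$ in $\BB$, and $K$ is irreducible of dimension $ma(d-a)$.
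By Lemma~\ref{free} and Theorem~\ref{dense}, a dense subset of $K$ lies in one $GL(L_0)$-orbit.
Lemma~\ref{recipe} now gives $X$ and $\Omega$.
The projection $q:\Omega\to S$ has the section $s(A)=(t,(A,0))$.

For (1), it is enough to treat closed points, as a retraction of local rings may be localized further.
If $m\geq u+2$, take an admissible enlargement and apply Lemma~\ref{padding}(2).
The case of smaller $m$ reduces to this one, since adding subspaces equal to the whole ambient space does not change a transversal variety.
For (2), take an admissible enlargement of the variety of Proposition~\ref{universal}, and apply Lemma~\ref{padding}(1) and \S\ref{admissible}.
\end{proof}

By the \emph{branches} of a variety at a point, we mean the irreducible components of the spectrum of its henselized local ring.

\begin{cor}
\label{branches}
For every $\ell\geq2$, there is a rigid conormal variety with a point at which it has at least $\ell$ branches and fails Serre's condition $S_2$.
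In particular, it is neither normal nor Cohen-Macaulay.
\end{cor}
\begin{proof}
Apply Proposition~\ref{universal} to a set $Y$ of $\ell$ reduced points in $\PP^1$, and pass to an admissible enlargement $S$.
Let $A\in S$ be the point with fibre $Y$, and let $R$ be the henselization of $\OO_{\Omega,s(A)}$.
Let $\Sigma\subset\Spec R$ be the closed set on which all the $\xi_j$ vanish.
It has codimension at least $2$ by Lemma~\ref{cone}.

The map $\widetilde\Omega=\uu^\circ\times\wC\to\Omega$ is proper and surjective.
Its fibre over $s(A)$ has exactly $\ell$ points, because $\wC\supset\wS\times\{0\}$.
Its base change to $R$ is therefore finite over $R$, and is a disjoint union of local schemes $T_1,\ldots,T_\ell$.
Their images $W_i$ are closed and cover $\Spec R$.
Each $T_i$ is flat over the irreducible variety $\widetilde\Omega$, so its image there contains the generic point.
Hence $W_i\not\subset\Sigma$.

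For $i\neq i'$, the scheme $T_i\times_RT_{i'}$ is local, and carries two families of subspaces $U$ and $U'$.
They meet in zero at the closed point, by Proposition~\ref{universal}, and therefore at every point.
The images of the $\xi_j$ lie in both.
Hence $W_i\cap W_{i'}\subset\Sigma$.

It follows that $\Spec R\setminus\Sigma$ has at least $\ell$ connected components, so there are at least $\ell$ branches.
By Hartshorne's theorem \cite{ha}, the spectrum of a Noetherian local ring satisfying $S_2$ stays connected when a closed set of codimension at least $2$ is removed.
So $R$ fails $S_2$, and hence so does $\OO_{\Omega,s(A)}$.
\end{proof}

\begin{example}
For $\ell=2$ we may take $u=2$, $m=4$, $a=2$ and $d=9$.
Then $S$ is the variety of quadruples of lines in $\PP^8$ having a common transversal line.
A general such quadruple has one transversal, while four general lines in a $\PP^3$ have two.
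The resulting Schubert variety lies in the variety of flags in $\kk^{36}$ with quotients of dimensions $7,2,7,2,7,2,7,2$.
\end{example}

\begin{cor}
\label{split}
In every positive characteristic, there is a rigid conormal variety for $GL_{576}$ with a local ring which is not Frobenius split.
\end{cor}
\begin{proof}
The variety of Proposition~\ref{chow} has an admissible enlargement with $u=2$, $m=9$, $a=7$ and $d=64$.
By Lemma~\ref{padding} and Theorem~\ref{main}, it suffices to note that a retract of a Frobenius split ring is Frobenius split.
Indeed, let $\alpha:R\to R'$ and $\beta:R'\to R$ satisfy $\beta\alpha=1$.
Let $\phi:R'\to R'$ be additive, with $\phi(1)=1$ and $\phi(x^py)=x\phi(y)$.
Then $\beta\phi\alpha$ has the same properties on $R$.
\end{proof}

\begin{cor}
\label{rational}
Suppose $\operatorname{char}\kk=0$.
For every $i\geq1$, there is a rigid conormal variety such that $R^i\rho_*\OO\neq0$ for every resolution of singularities $\rho$.
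In particular, its normalization does not have rational singularities.
\end{cor}
\begin{proof}
We use the fact that a proper birational morphism of smooth varieties induces isomorphisms on the cohomology of the structure sheaf (cf.\ \cite{hi}).
In particular, $R^i\rho_*\OO$ does not depend on $\rho$.

Let $Y\subset\PP^{i+1}$ be a hypersurface of degree $i+2$, so that $H^i(Y,\OO_Y)\neq0$.
Choose an admissible $S$ and a point $A\in S$ with fibre $Y$.
Let $S'$ be an affine neighbourhood of $A$ over which the fibres of $\pi$ have dimension at most $i$, and let $\wS'=\pi^{-1}(S')$.
Coherent sheaves on $\wS'$ have no cohomology in degree $i+1$.
So $H^i(\wS',\OO)$ maps onto $H^i(Y,\OO_Y)$, and is non-zero.

The open set $\Omega'=q^{-1}(S')$ is affine.
Over $S^\circ\cap S'$ it is smooth and maps to $\wS'$, by Lemma~\ref{cone}.
Choose a resolution $\widehat\Omega\to\Omega'$ which is an isomorphism over this open subset, and for which the map to $\wS'$ extends to $\widehat\Omega$.
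Let $\widehat S$ be a resolution of the closure of $s(S^\circ\cap S')$ in $\widehat\Omega$.
It is proper over $S'$, so the composite $\widehat S\to\widehat\Omega\to\wS'$ is proper and birational.
The isomorphism $H^i(\wS',\OO)\to H^i(\widehat S,\OO)$ thus factors through $H^i(\widehat\Omega,\OO)$, which must be non-zero.
Since $\Omega'$ is affine, this proves the first assertion.
The second follows because $\rho$ factors through the normalization, which is a finite morphism.
\end{proof}

\begin{cor}
\label{preproj}
Each of the pathologies of Corollaries \ref{branches}, \ref{split} and \ref{rational} occurs on the orbit closure of a rigid module over a preprojective algebra of type $A$.
\end{cor}
\begin{proof}
Let $X\subset G/P$ be as in Theorem~\ref{main}.
A point of $G/P\times G/Q$ is a representation of a quiver of type $A_{3m-1}$, whose two arms point towards the vertex carrying $M$.
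In the space of representations of this dimension vector, consider the open set on which all arrows are injective.
It is a Zariski locally trivial principal bundle over $G/P\times G/Q$, for the product of the general linear groups at the other vertices.

The open $Q$-orbit in $X$ determines a $G$-orbit in $G/P\times G/Q$, whose closure has conormal variety $G\times^QN^*X$.
It thereby determines an orbit of quiver representations.
Over the open set above, the conormal variety $\mathcal C$ of this orbit closure is the pull-back of $G\times^QN^*X$.
So $\mathcal C$ has a dense orbit, and has an open subset which is a product of $N^*X$ with a smooth variety.
By \cite{lu}, $\mathcal C$ is an irreducible component of the variety of modules over the preprojective algebra.
By \cite{gls}, a module whose orbit is dense in a component is rigid.
\end{proof}

\begingroup
\small
\begin{thebibliography}{GLS}

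\bibitem[BL]{bl} E. Bogdanova and D. Lee, {\em Normality of closures of conormal bundles to Schubert cells for $GL_n$}, arXiv:2611.02261.

\bibitem[Fe]{fe} R. Fedder, {\em $F$-purity and rational singularity}, Trans. Amer. Math. Soc. 278 (1983), 461--480.

\bibitem[GLS]{gls} C. Geiss, B. Leclerc and J. Schr\"oer, {\em Rigid modules over preprojective algebras}, Invent. Math. 165 (2006), 589--632.

\bibitem[Ha]{ha} R. Hartshorne, {\em Complete intersections and connectedness}, Amer. J. Math. 84 (1962), 497--508.

\bibitem[Hi]{hi} H. Hironaka, {\em Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. 79 (1964), 109--326.

\bibitem[Ho]{ho} A. Hodges, {\em Eliminating spurious poles from gauge-theoretic amplitudes}, J. High Energy Phys. 05 (2013), 135.

\bibitem[LS]{ls} V. Lakshmibai and R. Singh, {\em Cotangent bundles of partial flag varieties and conormal varieties of their Schubert divisors}, arXiv:1712.00107.

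\bibitem[LM]{lm} E. Lapid and A. M\'inguez, {\em Geometric conditions for $\square$-irreducibility of certain representations of the general linear group over a non-archimedean local field}, Adv. Math. 339 (2018), 113--190.

\bibitem[LSh]{lsh} E. Lapid and M. Shusterman, {\em A hereditary theorem for rigid and pseudorigid components of Lusztig's nilpotent varieties in type $A$}, arXiv:2609.06601.

\bibitem[Lu]{lu} G. Lusztig, {\em Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. 4 (1991), 365--421.

\bibitem[MV]{mv} I. Mirkovi\'c and M. Vybornov, {\em Quiver varieties and Beilinson-Drinfeld Grassmannians of type A}, arXiv:0712.4160.

\bibitem[PS]{ps} N. Perrin and E. Smirnov, {\em Springer fiber components in the two columns case for types $A$ and $D$ are normal}, Bull. Soc. Math. France 140 (2012), 309--333.

\bibitem[Re]{re} M. Reineke, {\em Every projective variety is a quiver Grassmannian}, Algebr. Represent. Theory 16 (2013), 1313--1314.

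\bibitem[Va]{va} R. Vakil, {\em Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006), 569--590.

\bibitem[Zw]{zw} G. Zwara, {\em An orbit closure for a representation of the Kronecker quiver with bad singularities}, Colloq. Math. 97 (2003), 81--86.

\end{thebibliography}
\endgroup
\end{document}
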